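\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\Wi}{{\rm Wi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Polymer size distribution in chaotic flows with strong shear at arbitrary Weissenberg number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the size distribution $P(R)\propto R^{-1-\alpha}$ of a passive polymer in a three-dimensional flow composed of a steady shear and a short-correlated random part. First we give an explicit formula which fixes large exponents $\alpha$ up to an additive constant, for all values of the parameters. Then we find the strong shear limit of $\alpha$ at every Weissenberg number. The customary reduction to the shear plane holds only up to a threshold $\Wi_*$. Between $\Wi_*$ and $2\Wi_*$ the exponent is exactly $-\Wi/\Wi_*$, and at larger $\Wi$ it follows a third law. Finally we show that in the middle range the limit is approached as the inverse squared logarithm of the shear rate, and we find the coefficient.
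\end{abstract}

\maketitle

A polymer carried by a chaotic flow is stretched by the velocity gradients and contracted by its own elasticity. The competition is measured by the Weissenberg number $\Wi$, the ratio of the Lyapunov exponent of the flow to the relaxation rate of the molecule. It produces an algebraic size distribution $P(R)\propto R^{-1-\alpha}$, whose exponent changes sign at the coil-stretch transition $\Wi=1$ \cite{BFL,Che}. Such distributions have been measured on single molecules in elastic turbulence \cite{GS,GCS,LS}, where the random flow is superimposed on a mean shear. The regimes that arise in a strong shear were described qualitatively in \cite{CKLT}. For a short-correlated random flow Turitsyn \cite{Tur} obtained two asymptotic expressions for $\alpha$, both far below the transition and without an error estimate. In these works the size is driven by the dynamics in the shear plane alone. The same reduction was later used for the three-dimensional dynamo problem \cite{KLS}, and the entropy function of the planar problem was computed numerically in \cite{ILV}. The planar problem is equivalent to the zero-energy Schr\"odinger equation with a white-noise potential, about which much is known \cite{Hal,ST,ZP}. To our knowledge the three-dimensional exponent has not been determined away from the two asymptotic regimes, and the validity of the reduction has not been examined.

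In this paper we determine $\alpha$ in the three-dimensional model of \cite{Tur}. First, we derive an explicit function $\alpha_0$ of the parameters such that $\alpha_0-5\le\alpha\le\alpha_0+1$ whenever $\alpha_0\ge7$. It describes the whole crossover between the two regimes of \cite{Tur} and corrects the coefficient in one of them. Secondly, we find the strong shear limit of the growth rate of the $q$-th moment of a material line, for every real $q$. We prove that it equals the planar rate for $q\ge-1$, is \emph{constant} for $-2\le q\le-1$, and is a shifted copy of the planar rate for $q\le-2$. This gives three different laws for $\alpha(\Wi)$, of which only the first is planar. Thirdly, we obtain the leading correction on the flat piece, which is only logarithmically small. The last two results do not require isotropy of the random flow.

The first two sections describe the setting, the model and the comparison rules on which the proofs rest. Section \ref{sec:coil} treats coiled polymers. Section \ref{sec:shear} is devoted to the strong shear limit, and in Section \ref{sec:size} we draw the consequences for the size distribution.

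\section{Physical setting}

We have in mind long tracer molecules, too dilute to affect the flow, in a velocity field which is smooth on their scale. The gradient seen by a molecule is a constant shear plus a random part. The power law holds for sizes much larger than the thermal size and much smaller than the maximal extension. Below the coil-stretch transition it is the right tail of the distribution and $\alpha>0$. Above the transition it is the left tail and $\alpha<0$. For $\alpha<-1$ single flips also produce an intermediate flat part of $P(R)$, and the power law lies at still smaller sizes \cite{CKLT}. The exponent $\alpha$ always refers to an arbitrarily wide range of sizes at fixed parameters of the flow. The strong shear limit is taken afterwards.

\section{Models of the polymer and the flow}

In the range of linear elasticity the end-to-end vector ${\bf R}=(X,Y,Z)$ obeys \cite{Tur}
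\begin{gather}
 \partial_tR_i=(s\,\delta_{iX}\delta_{jY}+\sigma_{ij})R_j-\gamma R_i+\zeta_i,\\
 \langle\sigma_{ij}(t)\sigma_{kl}(t')\rangle=D\,\delta(t-t')
 (4\delta_{ik}\delta_{jl}-\delta_{il}\delta_{kj}-\delta_{ij}\delta_{kl}).
 \label{corr}
\end{gather}
Here $s>0$ is the shear rate, $\sigma$ is Gaussian, $\gamma$ is the relaxation rate and $\bm\zeta$ is the thermal force. For $\gamma=0$ and $\bm\zeta=0$ the vector is a material line, with generator
${\cal L}=sY\partial_X+D(2R^2\delta_{ij}-R_iR_j)\partial_i\partial_j$. On homogeneous functions of degree $q$ it becomes
\begin{equation}\label{gen}
 {\cal L}=sY\partial_X+2DR^2\nabla^2-Dq(q-1).
\end{equation}
This is an elliptic operator on the sphere. It has a positive eigenfunction $f_q$, and the eigenvalue is the generalized Lyapunov exponent $L(q)=\lim t^{-1}\ln\langle R^q\rangle$. The function $L$ is convex and analytic, $L(0)=0$, and $L'(0)=\lambda$ is the Lyapunov exponent \cite{AOP,BS}. The adjoint of ${\cal L}$ differs only in the sign of $s$, which is restored by $Y\to-Y$. Since integration over the sphere pairs the degrees $q$ and $-3-q$, we have the familiar symmetry
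\begin{equation}\label{sym}
 L(q)=L(-3-q).
\end{equation}

Where the thermal force is negligible, the stationary Fokker--Planck equation has a positive solution of degree $-3-\alpha$ exactly when $L(\alpha)=\gamma\alpha$. The exponent of the size distribution is the root of \cite{BFL,Che}
\begin{equation}\label{root}
 L(\alpha)/\alpha=\gamma ,
\end{equation}
where the left side is $\lambda$ at $\alpha=0$. We take this criterion as known, and our statements about $\alpha$ concern this root. It is unique and exceeds $-3$, because $L(q)/q$ is increasing and vanishes at $q=-3$.

We estimate $L(q)$ by two standard forms of the maximum principle. All test functions in them are homogeneous of degree $q$, and all cones are closed, with the origin removed.

\emph{Upper rule.} Let finitely many cones $\Omega_i$ cover the space, and let $v_i>0$ be smooth with ${\cal L}v_i\le cv_i$ on $\Omega_i$. Suppose that each boundary point of $\Omega_i$ belongs to some $\Omega_j$ and that $v_j<v_i$ at this point. Then $L(q)\le c$.

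\emph{Lower rule.} Let $v$ be continuous on a cone, non-positive on its boundary and positive somewhere. Suppose that $v$ is smooth and ${\cal L}v\ge cv$ wherever $v>0$. Then $L(q)\ge c$.

To prove the first rule, minimize $v_i/f_q$ over $i$ and over $\Omega_i$. The minimum $m$ is reached inside a cone. There $v_i-mf_q$ has a local minimum equal to zero, so that ${\cal L}v_i\ge m{\cal L}f_q=L(q)v_i$. The second rule follows in the same way from the maximum of $v/f_q$.

\section{Statistics of coiled polymers}
\label{sec:coil}

In this section the ratio $s/D$ is arbitrary. We will bound $L(q)/q$ from both sides by the increasing function
\begin{equation}
 W(m)=\min_{u>0}\left[\frac{su}{2}+\frac{Dm}{2}\left(u^2+u^{-2}\right)\right],\qquad m>0 .
\end{equation}
The minimum lies at $u<1$, and there
\begin{equation}\label{opt}
 s=2Dm\,\frac{1-u^4}{u^3},\qquad W(m)=Dm\,\frac{3-u^4}{2u^2}.
\end{equation}

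Let $q>1$ and $m=q-1$. Put $w=X\sin\phi+Y\cos\phi$ and $\tau=(Y\sin\phi-X\cos\phi)/w$, and take $v=w^q$ on the half-space $w\ge0$. Since $Y/w=\cos\phi+\tau\sin\phi$ and $R^2\ge w^2(1+\tau^2)$,
\begin{equation}
 \frac{{\cal L}v}{qv}\ge s\sin\phi\,(\cos\phi+\tau\sin\phi)+Dm(1+2\tau^2)
 \ge s\sin\phi\cos\phi-\frac{s^2\sin^4\phi}{8Dm}+Dm .
\end{equation}
Choose $\tan\phi=u$ from (\ref{opt}). The right side is then
$Dm[2(1-u^2)/u^2-(1-u^2)^2/(2u^2)+1]=W(m)$.

For the opposite bound let $q\ge2$ and $v=Q^{q/2}$, where $Q={\bf R}\cdot\hat B{\bf R}$ with $\hat B={\rm diag}(u,1/u,1)$ and $0<u\le1$. We have
\begin{equation}
 \frac{{\cal L}v}{qv}=\frac{suXY}{Q}+2D\,\frac{R^2\,{\rm tr}\hat B}{Q}
 +2D(q-2)\frac{R^2|\hat B{\bf R}|^2}{Q^2}-D(q-1).
\end{equation}
Here $XY\le Q/2$ and $R^2\le Q/u$. Each eigenvalue $\beta$ of $\hat B$ satisfies $1+\beta^2\le(u+1/u)\beta$. Hence $R^2+|\hat B{\bf R}|^2\le(u+1/u)Q$, which gives $R^2|\hat B{\bf R}|^2\le(T+1)Q^2/2$ with $T=(u^2+u^{-2})/2$. Therefore
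\begin{equation}
 \frac{{\cal L}v}{qv}\le\frac{su}{2}+D\left[(q-2)T+1+\frac2u+\frac2{u^2}\right]
 \le\frac{su}{2}+D(q+5)T ,
\end{equation}
where we used $1+2/u+2/u^2\le2+3/u^2\le7T$. The two rules now give
\begin{equation}\label{bounds}
 W(q-1)\le L(q)/q\quad(q>1),\qquad L(q)/q\le W(q+5)\quad(q\ge2).
\end{equation}

Define $\alpha_0$ by $W(\alpha_0)=\gamma$. By (\ref{opt}) it has the parametric form
\begin{equation}\label{a0}
 \alpha_0=\frac{s}{2D}\,\frac{u^3}{1-u^4},\qquad
 \frac\gamma s=\frac{u(3-u^4)}{4(1-u^4)},\qquad 0<u<1 .
\end{equation}
From (\ref{root}) and (\ref{bounds}) we obtain our first result: for all $s$, $D$ and $\gamma$ such that $\alpha_0\ge7$,
\begin{equation}\label{res1}
 \alpha_0-5\le\alpha\le\alpha_0+1 .
\end{equation}
The upper bound holds for every $\alpha_0$. The limiting forms of (\ref{a0}) are
\begin{equation}
 \alpha_0\simeq\frac{32}{27}\frac{\gamma^3}{Ds^2}\quad(\gamma\ll s),\qquad
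 \alpha_0\simeq\frac{\gamma-s/2}{D}\quad(\gamma\gg s).
\end{equation}
The second agrees at leading order with \cite{Tur}. In the first, the preprint \cite{Tur} has the coefficient $81/32$. Its growth law $L\simeq3\cdot2^{-5/3}(q^4Ds^2)^{1/3}$, also known for the planar problem \cite{ZP}, agrees with (\ref{bounds}) and leads to $32/27$.

\section{Statistics of stretching in a strong shear}
\label{sec:shear}

We now let $D/s\to0$ at fixed $q$. Introduce
\begin{equation}
 \eps=(2D/s)^{1/3},\qquad N=\ln(1/\eps),\qquad X=x,\qquad Y=\eps y,\qquad r=\sqrt{x^2+y^2}.
\end{equation}
Then ${\cal L}=s\eps M-Dq(q-1)$, where
\begin{equation}\label{M}
 M=y\partial_x+(x^2+\eps^2y^2+Z^2)(\partial_y^2+\eps^2\partial_x^2+\eps^2\partial_Z^2).
\end{equation}
The principal eigenvalue of $M$ is $\Lambda(q)=L(q)/(s\eps)+O(\eps^2)$, and both rules apply to the pair $M,\Lambda$. The positive constants $c,C$ below may depend on $q$ but not on $\eps$.

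\subsection{The planar problem}

The planar reduction keeps only
\begin{equation}
 M_0=y\partial_x+x^2\partial_y^2 .
\end{equation}
The fields $y\partial_x$ and $x\partial_y$ generate all traceless linear fields, and the noise can steer any direction to any other. Under these conditions the following is known \cite{AOP,BS}. For each real $a$ there is a smooth, even, positive eigenfunction $g_a=r^aG_a$, with $G_a$ depending on the angle only. Its eigenvalue $\ell(a)$ is simple and isolated, and is convex in $a$. Both $\ell(a)$ and $G_a$ are analytic near the real axis. Clearly $\ell(0)=0$ and $g_0=1$. The argument leading to (\ref{sym}) gives $\ell(a)=\ell(-2-a)$, see also \cite{ILV}.

We also need $\ell''>0$. The function $\psi=\ln g_a$ obeys $M_0\psi+x^2(\partial_y\psi)^2=\ell$. Differentiate twice in $a$, and average over the stationary distribution of the angle for the generator $M_0+2x^2(\partial_y\psi)\partial_y$. This gives $\ell''=2\langle x^2(\partial_y\partial_a\psi)^2\rangle$. The average is positive, because $\partial_a\psi$ is the sum of $\ln r$ and a smooth function of the angle and so cannot be independent of $y$. Thus $\ell$ has a non-degenerate minimum at $a=-1$, and we write
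\begin{equation}
 \mu=\ell(-1)<0,\qquad g=g_{-1},\qquad G=G_{-1}.
\end{equation}

The full operator is close to $M_0$ in the window $\eps r\le|Z|\le r$. Put
\begin{equation}
 \rho=\ln(|Z|/r),\qquad \delta=\min(-\rho,\,N+\rho),
\end{equation}
so that $\delta$ is the logarithmic distance to the nearer edge of the window. It is negative outside the window. Inside, (\ref{M}) gives
\begin{equation}\label{err}
 |(M-M_0)v|\le Ce^{-2\delta}\|v\| ,
\end{equation}
where $\|v\|$ is the pointwise sum of the moduli of $v$ and of its first and second derivatives with respect to $r\partial_x$, $r\partial_y$ and $Z\partial_Z$. At the edges the third dimension matters. On the cones $r\le C|Z|$ and $|z|\le Cr$, where $z=Z/\eps$, the coefficients of $M$ differ by $O(\eps^2)$ from those of
\begin{equation}
 M_+=M_0+Z^2\partial_y^2\qquad\text{and}\qquad M_-=M_0+x^2\partial_z^2
\end{equation}
respectively. The operator $M_+$ conserves $Z$, and we set $Z=1$ in it.

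\subsection{Solutions near the edges}
\label{sec:edge}

Here we show that both edges act as absorbing walls at the level $\mu$. The reason is that a Fourier transform turns the additional term in $M_\pm$ into a killing term. For $-1<b\le0$ define
\begin{equation}
 K_b(t,{\bf r})=\left\langle\exp\Big(-\int_0^tx^2\,dt'\Big)\,r_t^{\,b}\,e^{-r_t^2/2}\right\rangle ,
\end{equation}
where the average is over the planar process started at ${\bf r}\ne0$. We claim that
\begin{equation}\label{kill}
 \int_0^\infty e^{-\mu t}K_b(t,{\bf r})\,dt\le C/r .
\end{equation}

Let $H=M_0-x^2-\mu$, so that $Hg=-x^2g$. Let $m(r)=1/[r(1+r^2)]$. Using $|\mu xy|\le(y^2+\mu^2x^2)/2$ we find
\begin{equation}
 H(xym)=y^2m+xy^2\partial_xm+x^3(2\partial_ym+y\partial_y^2m-ym)-\mu xym
 \ge\tfrac12y^2m-Cx^2/r .
\end{equation}
For small $\eta_1>0$ it follows that $H(g-\eta_1xym)\le-cr/(1+r^2)$. Next, $Hg_b=(\ell(b)-\mu-x^2)g_b\ge cr^b$ in a small disc, because $\ell(b)>\mu$. Let $\chi_0$ be a smooth cutoff equal to one on this disc, with compact support. For small $\eta_2>0$ the function $V=g-\eta_1xym-\eta_2\chi_0g_b$ satisfies
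\begin{equation}
 0<V\le C/r,\qquad HV\le-c\,r^be^{-r^2/2}.
\end{equation}
Apply It\^o's formula to the non-negative quantity $V({\bf r}_t)\exp(-\mu t-\int_0^tx^2dt')$. It shows that the left side of (\ref{kill}) is at most $V({\bf r})/c$, which proves the claim.

Now consider the Green functions
\begin{equation}\label{green}
 h^0_\pm=\int_0^\infty e^{-\mu t}\,e^{tM_\pm}\varphi_\pm\,dt,\qquad
 \varphi_+=e^{-r^2/2},\qquad \varphi_-=r^qe^{-z^2/2r^2}.
\end{equation}
The function $h_-^0$ is needed only for $-2<q<-1$. On plane waves
$M_+e^{i{\bf k}\cdot{\bf r}}=(k_x\partial_{k_y}+k_y^2\partial_{k_x}^2-k_y^2)e^{i{\bf k}\cdot{\bf r}}$. The operator on the right is $M_0-x^2$ in the variables $\tilde{\bf k}=(k_y,k_x)$. By (\ref{kill}),
\begin{equation}
 \int d^2r\,e^{-r^2/2}h_+^0=\int d^2k\,e^{-k^2/2}\int_0^\infty e^{-\mu t}K_0(t,\tilde{\bf k})\,dt
 \le C\int\frac{d^2k}{k}\,e^{-k^2/2}<\infty .
\end{equation}
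For $M_-$ the increment of $z$ along a given planar trajectory is Gaussian with variance $2\int x^2dt'$. A Fourier transform in $z$ and the linearity of the planar dynamics give
\begin{equation}
 e^{tM_-}\varphi_-=\int\frac{dk}{\sqrt{2\pi}}\,e^{ikz}|k|^{-1-q}K_{q+1}(t,k{\bf r}),\qquad
 \int dz\,e^{-z^2/2}h_-^0\le\frac Cr\int dk\,e^{-k^2/2}|k|^{-2-q}<\infty .
\end{equation}
The last step uses (\ref{kill}), which requires $q>-2$, and the convergence at $k=0$, which requires $q<-1$.

Thus $h^0_\pm$ are locally integrable and solve $(M_\pm-\mu)h_\pm^0=-\varphi_\pm$ in the sense of distributions. For $M_+$, and for $M_-$ at $r>0$, the drift and noise fields with their commutators span the tangent space. By H\"ormander's theorem \cite{Hor} the functions $h^0_\pm$ are therefore smooth. They are positive, and $h_-^0$ is homogeneous of degree $q$.

We need solutions which grow towards the interior of the window, relative to $F_+=1/r$ and $F_-=|z|^{q+1}/r$. The distance from the edge is $\delta=\ln r$ and $\delta=\ln(|z|/r)$ respectively. Let $j=\partial_ag_a|_{a=-1}$, which obeys $M_0j=\mu j$ because $\ell'(-1)=0$. Set
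\begin{equation}
 U_+=j-g_{-2},\qquad U_-=|z|^{q+1}(g\ln|z|-j)-|z|^q .
\end{equation}
At large $\delta$ we have $U_\pm/F_\pm=G\delta+O(1)$. Since $\ell(-2)=\ell(0)=0$,
\begin{equation}
 (M_+-\mu)U_+=\mu g_{-2}+O(\delta e^{-2\delta}F_+),\qquad
 (M_--\mu)U_-=\mu|z|^q+O(\delta e^{-2\delta}F_-).
\end{equation}
The first terms are negative and of order $e^{-\delta}F_\pm$, so they dominate. Take a smooth cutoff $\chi(\delta)$ which equals one at large $\delta$ and is supported where $U_\pm>0$. Let $h_\pm=Kh_\pm^0+\chi U_\pm$. The cutoff varies only on a compact set (of directions, in the case of $h_-$), on which $\varphi_\pm$ is bounded below. For large $K$ we therefore have
\begin{equation}\label{edge}
 h_\pm>0,\qquad (M_\pm-\mu)h_\pm<0,\qquad h_\pm/F_\pm\to\infty\quad\text{as }\delta\to\infty ,
\end{equation}
where the last limit is uniform in the angle.

\subsection{Moments of order $q>-1$}

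In this range the planar reduction is correct. For the upper bound fix $\eta>0$ and let $\ell_1=\ell(q)+\eta$. On the cone $|Z|\le e^{-\delta_0}r$ we have $Mg_q=[\ell(q)+O(e^{-2\delta_0}+\eps^2)]g_q\le\ell_1g_q$, if $\delta_0$ is large and $\eps$ is small. Choose $a>q$ with $\ell(a)<\ell_1$. Then $(M_+-\ell_1)g_a<0$ at large $r$. Since $\ell_1>\mu$, the function $h=Kh_+^0+\chi g_a$ with large $K$ satisfies $(M_+-\ell_1)h<0$ everywhere. Moreover $h/g_q\to\infty$ as $r\to\infty$.

Take $A|Z|^qh(x/Z,y/Z)$ as the second test function, on the cone $|Z|\ge e^{-\delta_1}r$. Choose $A$ so that it is smaller than $g_q$ at $|Z|=e^{-\delta_0}r$. Then choose $\delta_1>\delta_0$ so that it is larger than $g_q$ at $|Z|=e^{-\delta_1}r$. The second cone is a fixed compact set of directions, so the strict inequality for $M_+$ persists for $M$ at small $\eps$. The upper rule gives $\Lambda(q)\le\ell(q)+\eta$.

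For the lower bound fix $0<b<\min(1,q+1)$, so that $\ell(q-b)<\ell(q)$. On the cone $|Z|\le\eta r$ take
\begin{equation}\label{sub}
 v=g_q-w,\qquad w=C_0\eta^{-b}g_{q-b}\,(Z^2+\eps r^2)^{b/2},\qquad C_0=2\max(G_q/G_{q-b}).
\end{equation}
The function $v$ is negative on the boundary, and for small $\eps$ it is positive at $Z=0$. For $\eps\le\eta^2$ we have $w\le Cg_q$ with $C$ independent of $\eta$. In $Mv$, the derivatives in $x$ and $y$ which act on the last factor of $w$ contribute $O(\eta^{-b}\eps^{b/2})g_q$. Each derivative in $Z$ comes with a factor $\eps r$, and $\eps r(Z^2+\eps r^2)^{-1/2}\le\sqrt\eps$, so these terms vanish with $\eps$ too. The term $Z^2\partial_y^2$ contributes $O(\eta^2)g_q$. For small $\eps$ we thus have $Mv\ge\ell(q)g_q-\ell(q-b)w-\theta g_q$ with $\theta=C\eta^2$. Hence
\begin{equation}
 Mv-[\ell(q)-\theta]v\ge[\ell(q)-\ell(q-b)-\theta]\,w\ge0
\end{equation}
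for small $\eta$, and $\Lambda(q)\ge\ell(q)-\theta$. As $\eta$ is arbitrary,
\begin{equation}\label{planar}
 \lim_{\eps\to0}\Lambda(q)=\ell(q),\qquad q>-1 .
\end{equation}

\subsection{Moments of order $-2<q<-1$}

In this range the test function is a standing wave across the window. Let $B$ be a constant with $|B|\ge1$, to be fixed below, and let $N$ be large compared with $|B|$. Put
\begin{equation}
 \kappa=\frac{\pi}{N+2B},\qquad a=-1-i\kappa,\qquad F=|Z|^{q+1}/r .
\end{equation}
The function $\ell$ is even about $-1$, so the eigenvalue $\ell_\kappa=\ell(a)$ is real:
\begin{equation}\label{lk}
 \ell_\kappa=\mu-\tfrac12\ell''(-1)\kappa^2+O(\kappa^4).
\end{equation}
We use the test function
\begin{equation}
 v=\Phi-\kappa B\Psi,\qquad
 \Phi={\rm Re}\left[e^{i\kappa N/2}|Z|^{q-a}g_a\right],\qquad
 \Psi=|Z|^{q+2}g_{-2}+\eps|Z|^q .
\end{equation}
Here $M_0\Phi=\ell_\kappa\Phi$ and $M_0\Psi=0$. The two terms of $\Psi$ are of order $Fe^{\rho}$ and $Fe^{-\rho-N}$, so that $cFe^{-\delta}\le\Psi\le\|\Psi\|\le CFe^{-\delta}$. Further, $\Phi=F\,{\rm Re}[e^{i\kappa(\rho+N/2)}G_a]$, where $G_a=G+O(\kappa)$ together with its derivatives. Since $\cos\kappa(\rho+N/2)=\sin\kappa(\delta+B)$, we obtain
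\begin{equation}\label{shape}
 v/F=G\sin\kappa(\delta+B)+O(\kappa+\kappa|B|e^{-\delta}),\qquad
 \|\Phi\|\le C\kappa(\delta+|B|)F .
\end{equation}
Together with (\ref{err}) this gives
\begin{equation}\label{sign}
 (M-\ell_\kappa)v=\kappa B\ell_\kappa\Psi+O\big(\kappa|B|(1+\delta)e^{-2\delta}F\big).
\end{equation}
The constants in these estimates do not depend on $B$. Because $\ell_\kappa\le\mu/2<0$, there is a $\delta_0$, independent of $B$ and $\eps$, such that the sign of (\ref{sign}) is opposite to that of $B$ for all $\delta\ge\delta_0$. We also take $\delta_0$ so large that the error in the first formula of (\ref{shape}) is below $\frac14\kappa(\delta+|B|)\min G$ for $\delta\ge\delta_0$.

Let $B$ be negative, with $|B|=3\delta_0$. For large $N$, (\ref{shape}) shows that $v<0$ at $\delta=\delta_0$ and $v>0$ in the middle of the window. The lower rule on the cone $\delta\ge\delta_0$ gives $\Lambda(q)\ge\ell_\kappa$ for this value of $B$.

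Now let $B$ be positive. Then $\kappa(\delta+B)\le\pi/2$, and (\ref{shape}) gives
\begin{equation}
 c_1\kappa(\delta+B)\le v/F\le C_1\kappa(\delta+B),\qquad\delta\ge\delta_0 ,
\end{equation}
with $c_1,C_1$ independent of $B$. By (\ref{edge}) we can fix $\delta_1>\delta_0$ so that, at both edges,
\begin{equation}
 \min_{\delta=\delta_1}\frac{h_\pm}{F_\pm}>\frac{2C_1}{c_1}\max_{\delta=\delta_0}\frac{h_\pm}{F_\pm}.
\end{equation}
Choose $B=\delta_1$. Then $c_1\kappa B\le v/F\le2C_1\kappa B$ for $\delta_0\le\delta\le\delta_1$. On the cones $\rho\ge-\delta_1$ and $\rho\le-N+\delta_1$ take, respectively,
\begin{equation}
 v_+=A_+|Z|^qh_+(x/Z,y/Z),\qquad v_-=A_-\eps^{q+1}h_-(x,y,Z/\eps),
\end{equation}
so that $v_\pm/F=A_\pm h_\pm/F_\pm$. By the choice of $\delta_1$, there are constants $A_\pm$ for which $v_\pm<v$ at $\delta=\delta_0$ and $v_\pm>v$ at $\delta=\delta_1$. In the variables of $M_\pm$ the two cones are fixed compact sets of directions. Since $M\to M_\pm$ there and $\ell_\kappa\to\mu$, the strict inequalities (\ref{edge}) give $Mv_\pm\le\ell_\kappa v_\pm$ for small $\eps$. The upper rule, applied to $v_-$, $v$ and $v_+$, gives $\Lambda(q)\le\ell_\kappa$ for this value of $B$.

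In both bounds $\kappa=\pi/N+O(N^{-2})$. From (\ref{lk}) we conclude that
\begin{equation}\label{res3}
 \frac{L(q)}{(2Ds^2)^{1/3}}=\mu-\frac{\pi^2\ell''(-1)}{2N^2}+O(N^{-3}),\qquad
 N=\frac13\ln\frac{s}{2D},\qquad-2<q<-1 .
\end{equation}
The estimate is uniform on closed subintervals. Indeed, a convex function which is within $O(N^{-3})$ of a constant at the ends and the midpoint of an interval is so on the whole interval.

The range $q<-2$ follows from (\ref{sym}) and (\ref{planar}), because $\ell(-3-q)=\ell(q+1)$. Convexity extends the convergence to $q=-1$ and $q=-2$ and makes it locally uniform. We arrive at the main result:
\begin{equation}\label{res2}
 \lim_{D/s\to0}\frac{L(q)}{(2Ds^2)^{1/3}}=\min_{q\le a\le q+1}\ell(a)=
 \begin{cases}\ell(q),&q\ge-1,\\ \ell(-1),&-2\le q\le-1,\\ \ell(q+1),&q\le-2.\end{cases}
\end{equation}

A slow logarithmic variable confined between two walls is familiar from products of weakly coupled random matrices \cite{DH,CGGH}. The $N^{-2}$ shift in (\ref{res3}) has the same mathematical origin as the cutoff correction to a front velocity found by Brunet and Derrida \cite{BD}. Here both walls come from weak components of the random gradient which the planar reduction omits.

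\subsection{Anisotropic fluctuations}

Let us replace (\ref{corr}) by an arbitrary non-degenerate incompressible white noise. The generator is then $sY\partial_X+2D\sum_n(\hat a^n{\bf R}\cdot\nabla)^2$, where the fixed matrices $\hat a^n$ span all traceless matrices. We define $D$ by the normalization $\sum_n(a^n_{YX})^2=1$, which agrees with (\ref{corr}).

The substitutions $Z\to Z+\beta Y$ and $X\to X+\beta'Z$ change neither the shear nor $L(q)$. They add multiples of $a^n_{YX}$ to $a^n_{ZX}$ and to $a^n_{YZ}$, so we may assume $\sum_na^n_{YX}a^n_{ZX}=\sum_na^n_{YX}a^n_{YZ}=0$. In the scaled variables $M=y\partial_x+\sum_nV_n^2$, with
\begin{equation}
 V_n=(a^n_{YX}x+a^n_{YZ}Z)\partial_y+\eps a^n_{ZX}x\partial_Z+O(\eps).
\end{equation}
The remainder is $O(\eps)$ in the window, in the sense of $\|\cdot\|$, and also on the edge cones. In the sum over $n$ the cross terms of order $e^{-\delta}$ cancel by the above orthogonality. As $\eps\le e^{-2\delta}$ in the window, (\ref{err}) still holds. The edge operators are $M_0+c_+Z^2\partial_y^2$ and $M_0+c_-x^2\partial_z^2$ with $c_\pm>0$, up to errors $O(\eps)$. The constants $c_\pm$ are removed by rescaling $Z$ and $z$ in $h_\pm$. Each $Z$ derivative of (\ref{sub}) still carries a factor $\eps r$. The proofs for $q>-2$ therefore go through unchanged. For $q<-2$ we pass to the adjoint operator, which after $Y\to-Y$ belongs to the same class with the same $D$. Thus (\ref{res3}) and (\ref{res2}) hold for every such noise.

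\section{Size distribution at arbitrary Weissenberg number}
\label{sec:size}

Convergence of convex functions implies convergence of their derivatives at $q=0$. Hence $\lambda$ is asymptotic to the known planar value \cite{Hal,Tur}
\begin{equation}
 \lambda_\infty=\ell'(0)(2Ds^2)^{1/3},\qquad
 \ell'(0)=\frac{(3/2)^{1/3}\sqrt\pi}{\Gamma(1/6)}\approx0.365 .
\end{equation}
We keep $\Wi=\lambda_\infty/\gamma$ fixed and define $\Wi_*=\ell'(0)/|\mu|$. The right side of (\ref{res2}), divided by $q$, is strictly increasing. It vanishes at $q=-3$, and by (\ref{bounds}) it is at least $\frac34(q-1)^{1/3}$ for $q>1$. The root of (\ref{root}) therefore converges, and its limit is given by
\begin{equation}\label{final}
 \begin{array}{lll}
 \ell(\alpha)/\alpha=\ell'(0)/\Wi,\qquad&\alpha\ge-1,\qquad&\Wi\le\Wi_*,\\[2pt]
 \alpha=-\Wi/\Wi_*,&-2\le\alpha\le-1,\qquad&\Wi_*\le\Wi\le2\Wi_*,\\[2pt]
 \ell(\alpha+1)/\alpha=\ell'(0)/\Wi,\qquad&-3<\alpha\le-2,&\Wi\ge2\Wi_* .
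 \end{array}
\end{equation}
The ends of the middle range are in the ratio of exactly two. Strictly inside it, (\ref{res3}) gives
\begin{equation}\label{finalcorr}
 \alpha=-\frac{\Wi}{\Wi_*}\left[1+\frac{9\pi^2\ell''(-1)}{2|\mu|\ln^2(s/2D)}
 +O\!\left(\ln^{-3}\frac sD\right)\right].
\end{equation}
At large $\Wi$ the last line of (\ref{final}) gives $\alpha\simeq-3+3/\Wi$, whereas the planar equation would give $-2+2/\Wi$. The identity $L(-3)=0$ already shows that the planar law must fail somewhere. Equation (\ref{final}) shows that it fails exactly at $\alpha=-1$, where $P(R)$ becomes an increasing function.

The result has a simple meaning in terms of entropy functions, the Legendre transforms of the growth rates. Denote by $S_2$ the transform of $\ell$ and by $S_3$ that of (\ref{res2}). For the dimensionless stretching rate $\xi$,
\begin{equation}
 S_3(\xi)=\sup_q\max_{0\le p\le1}[q\xi-\ell(q+p)]=S_2(\xi)+\max(0,-\xi).
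\end{equation}
Stretching costs the same as in the plane. Contraction is more expensive, because the shear does not contract the component $Z$. This component must be small by chance, which costs the extra factor $e^{-|\xi|t}$.

For orientation we add numerical estimates, which are not used in the proofs. The function $\ell$ depends analytically on $(a+1)^2$. Expand it to second order in this variable around $a=0$, using $\ell'(0)$ and the value $\ell''(0)\approx1/2.46$ from \cite{ILV}. This gives $\mu\approx-0.18$, $\ell''(-1)\approx0.34$ and $\Wi_*\approx2$. The planar description thus ends only about a factor of two above the coil-stretch transition.

\section{Conclusions}

We have found the exponent of the polymer size distribution in a three-dimensional short-correlated flow with mean shear. For coiled polymers it is given by the explicit formula (\ref{a0}), with the uniform error bound (\ref{res1}). In a strong shear it is given at all Weissenberg numbers by the three laws (\ref{final}), which do not depend on the isotropy of the fluctuations. They follow from the limit (\ref{res2}) of the generalized Lyapunov exponent, whose flat piece is absent from the planar theory. The three laws are expressed through the single planar function $\ell$, for which we do not give a closed form. The approach to the limit in the middle range is logarithmic, Eq.~(\ref{finalcorr}), so at laboratory shear rates the linear range should be strongly rounded. Finally, our proofs use the white-noise statistics of the velocity gradient, and flows with a finite correlation time remain to be treated.

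\begin{thebibliography}{99}
\bibitem{BFL} E. Balkovsky, A. Fouxon, and V. Lebedev, Phys. Rev. Lett. {\bf 84}, 4765 (2000); Phys. Rev. E {\bf 64}, 056301 (2001).
\bibitem{Che} M. Chertkov, Phys. Rev. Lett. {\bf 84}, 4761 (2000).
\bibitem{GS} A. Groisman and V. Steinberg, Nature {\bf 405}, 53 (2000).
\bibitem{GCS} S. Gerashchenko, C. Chevallard, and V. Steinberg, Europhys. Lett. {\bf 71}, 221 (2005).
\bibitem{LS} Y. Liu and V. Steinberg, EPL {\bf 90}, 44005 (2010).
\bibitem{CKLT} M. Chertkov, I. Kolokolov, V. Lebedev, and K. Turitsyn, J. Fluid Mech. {\bf 531}, 251 (2005); arXiv:cond-mat/0411705.
\bibitem{Tur} K. S. Turitsyn, arXiv:nlin/0501025 (2005); published version: JETP {\bf 105}, 655 (2007). The formulas quoted here are those of the preprint.
\bibitem{KLS} I. Kolokolov, V. Lebedev, and G. Sizov, \emph{Magnetic field correlations in a random flow with strong steady shear}, arXiv:1010.5904.
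\bibitem{ILV} N. A. Ivchenko, V. V. Lebedev, and S. S. Vergeles, \emph{Mixing in two-dimensional shear flow with smooth fluctuations}, arXiv:2212.03040.
\bibitem{Hal} B. I. Halperin, Phys. Rev. {\bf 139}, A104 (1965).
\bibitem{ST} H. Schomerus and M. Titov, Phys. Rev. E {\bf 66}, 066207 (2002).
\bibitem{ZP} R. Zillmer and A. Pikovsky, Phys. Rev. E {\bf 67}, 061117 (2003).
\bibitem{AOP} L. Arnold, E. Oeljeklaus, and E. Pardoux, in \emph{Lyapunov Exponents}, Lecture Notes in Mathematics {\bf 1186} (Springer, Berlin, 1986), p. 129.
\bibitem{BS} P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields {\bf 80}, 169 (1988).
\bibitem{Hor} L. H\"ormander, Acta Math. {\bf 119}, 147 (1967).
\bibitem{DH} B. Derrida and H. J. Hilhorst, J. Phys. A {\bf 16}, 2641 (1983).
\bibitem{CGGH} O. Collin, G. Giacomin, R. L. Greenblatt, and Y. Hu, \emph{On the Lyapunov exponent for the random field Ising transfer matrix, in the critical case}, arXiv:2501.08797.
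\bibitem{BD} \'E. Brunet and B. Derrida, Phys. Rev. E {\bf 56}, 2597 (1997).
\end{thebibliography}

\end{document}
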